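\documentclass{amsart}
\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\bf C}}
\def\ZZ{{\bf Z}}
\def\gl{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\fl{{\rm Fl}}
\def\cfl{{\rm SpFl}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\<{\langle}
\def\>{\rangle}
\def\dd{{\mathbf d}}
\def\TT{{\mathcal T}}

\begin{document}

\title{Degenerations of symplectic multiple flags of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14M15, 16G20, 14L30.}
\maketitle

\noindent
Magyar, Weyman and Zelevinsky \cite{mwz1,mwz2} determined the products of flag varieties on which $\gl_m$ or $\Sp_{2n}$ has finitely many orbits, and they listed those orbits. The next question is how the orbits fit together.
\\[.5em]
{\bf Problem:} On a multiple flag variety of finite type, decide when one orbit lies in the closure of another.
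\\[.5em]
For two factors the answer is the Bruhat order. Here we answer the question for every multiple flag variety of finite type of the group $\Sp_{2n}(\CC)$. The closure of a symplectic orbit consists of exactly the symplectic points in the closure of the corresponding $\gl_{2n}$-orbit. It is cut out by an explicit finite list of rank inequalities.

The analogous statement for the orbits themselves is \cite[Proposition 2.1]{mwz2}, and it needs no finiteness assumption. The statement for closures is false without one. For the five series attached to Dynkin graphs, we prove it by a fixed point argument. A $\gl_{2n}$-degeneration is witnessed by a projective variety of auxiliary flags, on which the symplectic form induces an involution. This variety has virtual arithmetic genus $1$, so the involution has a fixed point, and a fixed point witnesses a symplectic degeneration. The other two series involve wild quivers, and one of them has infinitely many $\gl_{2n}$-orbits in general. For these we construct the witnesses directly from the rank inequalities.

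Boos and Cerulli Irelli \cite[Question 1.1]{bc} asked when \cite[Proposition 2.1]{mwz2} extends to closures. They proved that it does for symmetric quivers of type $A$; the case of nilpotent matrices is classical \cite{hesselink}. Our rank inequalities extend those of Magyar \cite{magyar} for two flags and a line under $\gl_m$. In the Dynkin case the auxiliary flags are those of Reineke's desingularizations \cite{reineke}, and the genus computation adapts Wolf's count of quiver flags modulo $q$ \cite{wolf}. We do not treat the orthogonal or exceptional groups.
\\[1em]
{\small
\textsc{contents}
{\bf 1.} Main results \quad
{\bf 1.1.} The closure theorem \quad
{\bf 1.2.} Rank conditions \quad
{\bf 1.3.} Symplectic solutions of Schubert conditions \quad
{\bf 1.4.} Examples \qquad
{\bf 2.} Proofs \quad
{\bf 2.1.} Preliminaries \quad
{\bf 2.2.} Proof of Theorem 1.4 \quad
{\bf 2.3.} Proof of Theorem 1.2 \quad
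{\bf 2.4.} Two lemmas on line types \quad
{\bf 2.5.} Proof of Theorem 1.3
}

\section{Main results}

\subsection{The closure theorem}

Let $V$ be a complex vector space of dimension $2n$ with a symplectic form $\<\,,\,\>$, and put $\gl=\gl(V)$ and $\Sp=\Sp(V)$. A flag $0=A_0\subset\cdots\subset A_p=V$ is \emph{symplectic} if $A_i^\perp=A_{p-i}$ for all $i$. For a tuple $\dd$ of symmetric compositions of $2n$, let $\fl_\dd$ be the variety of tuples of flags whose dimension jumps are given by $\dd$. Let $\cfl_\dd\subset\fl_\dd$ consist of the tuples of symplectic flags. It is the fixed locus of the involution $\sigma$ that replaces all subspaces by their orthogonals.

Suppose that $\Sp$ has finitely many orbits on $\cfl_\dd$. By \cite[Theorems 1.1 and 1.2]{mwz2}, after adding or removing trivial factors and reordering, $\dd$ is a triple of one of two kinds.
\\[.5em]
{\bf Dynkin types} ($\Sp A$, $\Sp D$, $\Sp E_6$, $\Sp E_7$, $\Sp E_8$): the numbers of non-zero parts in the three compositions are $(1,q,r)$, $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
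\\[.5em]
{\bf Line types} ($\Sp E^{(b)}$, $\Sp Y$): a point of $\cfl_\dd$ is a triple $(\ell,B,C)$ consisting of a line $\ell$, an isotropic subspace $B$, and a symplectic flag $C$ of any length.

\begin{theorem}\label{th:main}
If $\Sp$ has finitely many orbits on $\cfl_\dd$, then for every $x\in\cfl_\dd$
$$
\overline{\Sp\cdot x}\ =\ \overline{\gl\cdot x}\,\cap\,\cfl_\dd\ .
$$
\end{theorem}

This is contained in the two theorems that follow.

\subsection{Rank conditions}

We view a triple of flags as a representation of a star-shaped quiver with three arms, all arrows pointing toward the center. For the Dynkin types this is a Dynkin quiver, so its indecomposable representations are indexed by the positive roots.

\begin{theorem}\label{th:dynkin}
Let $\dd$ be of Dynkin type. For $x,y\in\cfl_\dd$ the following are equivalent:\\
\mbox{}\quad (a) $y\in\overline{\Sp\cdot x}$;\\
\mbox{}\quad (b) $y\in\overline{\gl\cdot x}$;\\
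\mbox{}\quad (c) $\dim\Hom(I,y)\ge\dim\Hom(I,x)$ for every indecomposable representation $I$.
\end{theorem}

Now let $x=(\ell,B,C)$ be of line type. Let $\pi:B\oplus\ell\to V$ be the addition map on the external direct sum. For each member $C_t$ of $C$ put $P_t=\pi^{-1}(C_t)$, and put $B_\ell=B\cap\ell^\perp$. The \emph{rank numbers} of $x$ are
$$
\dim(P_t\cap Y),\qquad Y\ =\ \ell,\quad B_\ell,\quad B,\quad B_\ell\oplus\ell,\quad B\oplus\ell .
$$
Thus there are five numbers for each member of $C$, the members $0$ and $V$ included.

\begin{theorem}\label{th:line}
Let $\dd$ be of line type. For $x,y\in\cfl_\dd$ the following are equivalent:\\
\mbox{}\quad (a) $y\in\overline{\Sp\cdot x}$;\\
\mbox{}\quad (b) $y\in\overline{\gl\cdot x}$;\\
\mbox{}\quad (c) each rank number of $y$ is at least the corresponding rank number of $x$.
\end{theorem}

\subsection{Symplectic solutions of Schubert conditions}

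Theorem \ref{th:dynkin} rests on an existence theorem for flags. Fix $x\in\cfl_\dd$ and a symplectic flag $U$. For $y\in\fl_\dd$, let $F(y)$ be the variety of all flags $U'$ with the same dimensions as $U$ such that
\begin{equation}\label{eq:schubert}
\dim(U'_i\cap A')\ \ge\ \dim(U_i\cap A)
\end{equation}
for every $i$ and every subspace $A$ occurring in $x$. Here $A'$ is the corresponding subspace of $y$. So $F(y)$ is an intersection of three Schubert varieties, which may be in arbitrarily special position.

\begin{theorem}\label{th:fixed}
Let $\dd$ be of Dynkin type and let $y\in\cfl_\dd$. If $F(y)$ is non-empty, then it contains a symplectic flag.
\end{theorem}

\subsection{Examples}
\mbox{}\\[.3em]
{\bf Example.} In type $\Sp D$, take the open set where the two Lagrangian subspaces are transversal. The orbits there correspond to the $\gl_n$-orbits on a flag variety of $\Sp_{2n}$. Theorem \ref{th:main} says that their closure order is induced from that of the $(\gl_n\times\gl_n)$-orbits on flags in $\CC^{2n}$. This special case was conjectured by Wyser; see \cite[\S6.2]{bu}.
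\\[.7em]
{\bf Example.} Theorem \ref{th:main} fails for four Lagrangian subspaces of $\CC^6$. Write $V=L\oplus L^*$, and take $L$, $L^*$ and the graphs of two symmetric tensors $Q_1,Q_2\in L\otimes L$. Degenerations of such quadruples under $\Sp$ and under $\gl$ are degenerations of the pair $(Q_1,Q_2)$ under $\gl(L)$ and under $\gl(L)\times\gl(L)$, respectively.

Start with $(e_1e_2,\,e_1e_3)$. Its orbit closure under the larger group contains every pair with $Q_i=u\otimes a_i+b_i\otimes w$, and so it contains $(e_1^2,\,e_2^2)$. Its orbit closure under $\gl(L)$ contains only pairs with a common linear factor.
\\[.7em]
{\bf Example.} For even orthogonal groups the analogous statement fails already for two factors. The pair of distinct isotropic lines in a hyperbolic plane degenerates to a pair of equal lines under $\gl_2$, but its ${\rm O}_2$-orbit is finite.

\section{Proofs of Theorems \ref{th:main} -- \ref{th:fixed}}

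\subsection{Preliminaries}

We use the following known description of symplectic Schubert varieties. It expresses the fact that the Bruhat order of type $C_n$ is induced from that of the symmetric group $S_{2n}$; see \cite{proctor} or \cite[\S8.1]{bb}. For partial flags, one applies this fact to the longest element of a $\sigma$-stable double coset, which is fixed by $\sigma$.

\begin{lemma}\label{lem:two}
Let $U$ and $A$ be symplectic flags. The closure of the orbit of $A$ under the stabilizer of $U$ in $\Sp$ consists of the symplectic flags $A'$ of the same dimensions with $\dim(U_i\cap A'_j)\ge\dim(U_i\cap A_j)$ for all $i,j$. In particular, this set is irreducible.
\end{lemma}

For any subspaces $U,A$ we have
\begin{equation}\label{eq:perp}
\dim(U^\perp\cap A^\perp)=2n-\dim U-\dim A+\dim(U\cap A).
\end{equation}
Hence in Lemma \ref{lem:two} it suffices to impose the inequalities with $U_i$ isotropic.

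For a complex variety $X$, let $\chi_0(X)$ be the value at $(u,v)=(0,1)$ of its Hodge--Deligne polynomial $\sum(-1)^k h^{p,q}(H^k_c(X))\,u^pv^q$. This \emph{virtual arithmetic genus} is additive over stratifications and multiplicative on products. For smooth projective $X$ it equals $\chi(X,{\mathcal O}_X)$. In particular a Grassmannian has $\chi_0=1$. We shall use the following consequence:
\\[.4em]
$(*)$ Suppose that $X'$ is obtained from $X$ by choosing, at each point, a subspace of given dimension between two given subspaces that depend constructibly on the point. If the choice is always possible, then $\chi_0(X')=\chi_0(X)$.
\\[.4em]
Indeed, over the pieces of a suitable stratification of $X$, the map $X'\to X$ is a trivial bundle with Grassmannian fiber.

\begin{lemma}\label{lem:grid}
Let $(E_s)$, $(F_t)$ be two finite increasing chains of subspaces in a vector space. Let $(E'_s)$, $(F'_t)$ be two such chains in another, with
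$$\dim(E'_s\cap F'_t)\ \ge\ d_{st}:=\dim(E_s\cap F_t).$$
Consider the variety of families of subspaces $G_{st}\subset E'_s\cap F'_t$ of dimensions $d_{st}$, increasing in both indices. It is non-empty and has $\chi_0=1$.
\end{lemma}

\begin{proof}
Choose the $G_{st}$ in lexicographic order. The space $G_{st}$ must contain $G_{s-1,t}+G_{s,t-1}$. This is a subspace of $E'_s\cap F'_t$ of dimension at most $d_{s-1,t}+d_{s,t-1}-d_{s-1,t-1}\le d_{st}$. So every choice is possible, and $(*)$ applies.
\end{proof}

\subsection{Proof of Theorem \ref{th:fixed}}

\begin{lemma}\label{lem:involution}
If $X$ is a projective variety, possibly singular or reducible, and $\chi_0(X)$ is odd, then every involution of $X$ has a fixed point.
\end{lemma}

\begin{proof}
It suffices to show that $\chi_0(X)=2\chi_0(Y)$ for every \'etale double cover $X\to Y$ of projective varieties. For smooth $Y$ this follows from the Hirzebruch--Riemann--Roch theorem. In general, take a projective resolution $\tilde Y\to Y$. It is an isomorphism outside a closed set $Z\subset Y$ such that $Z$ and its preimage $\tilde Z$ have dimension less than $\dim Y$. Then
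$$\chi_0(Y)=\chi_0(\tilde Y)-\chi_0(\tilde Z)+\chi_0(Z),$$
and the same relation holds for the induced double covers. Induction on dimension finishes the proof.
\end{proof}

The next lemma and its proof follow Wolf \cite{wolf}, with $\chi_0$ in place of the number of points modulo $q$.

\begin{lemma}\label{lem:wolf}
Let $N$ be a representation of a Dynkin quiver. Let $\Phi$ be the variety of chains $M_1\subset\cdots\subset M_m$ of subrepresentations of $N$ with prescribed dimension vectors. If $\Phi$ is non-empty, then $\chi_0(\Phi)=1$.
\end{lemma}

\begin{proof}
Let $a$ be a source of the quiver and let $N'$ be the reflection of $N$ at $a$. Thus we have an exact sequence
$$
N_a\ \stackrel{\varphi}{\longrightarrow}\ \bigoplus_{a\to b}N_b\ \stackrel{\psi}{\longrightarrow}\ N'_a\ \longrightarrow\ 0 .
$$
Let $\Delta$ be the variety defined like $\Phi$, but for the quiver with $a$ deleted. For a point of $\Delta$ put $W_i=\bigoplus_{a\to b}(M_i)_b$. Let $k_1\le\cdots\le k_m$ be the prescribed dimensions at $a$.

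A point of $\Phi$ over this point is a chain of subspaces of the $\varphi^{-1}(W_i)$ with dimensions $k_i$. Such a chain exists exactly when $\dim\varphi^{-1}(W_i)\ge k_i$ for all $i$, that is, when
$$
\dim\psi(W_i)\ \le\ c_i:=\dim{\rm Ker}\,\varphi+\dim W_i-k_i\qquad\mbox{for all } i.
$$
The numbers $c_i$ are constant on $\Delta$. Let $\Delta_0\subset\Delta$ be the locus where these inequalities hold. Choosing the chain from the bottom up, we get $\chi_0(\Phi)=\chi_0(\Delta_0)$ by $(*)$.

Put $k'_i=\min(\dim N'_a,c_i,\ldots,c_m)$. Let $\Phi'$ be the variety of chains in $N'$ with dimensions $k'_i$ at $a$ and the old dimensions elsewhere. A point of $\Phi'$ over a point of $\Delta$ is a chain of subspaces of $N'_a$ that contain the $\psi(W_i)$ and have dimensions $k'_i$. Since $\dim\psi(W_i)$ is non-decreasing in $i$, such chains exist exactly over $\Delta_0$. Choosing them from the top down gives $\chi_0(\Phi')=\chi_0(\Delta_0)$.

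So $\Phi'$ is non-empty and $\chi_0(\Phi')=\chi_0(\Phi)$. By \cite{bgp}, a finite sequence of reflections at sources takes $N$ to zero. At that stage the variety of chains is a point.
\end{proof}

Now we prove Theorem \ref{th:fixed}. Each $U_i$ cuts out a subrepresentation of $x$. Let $\Phi$ be the variety of chains of subrepresentations of $y$ with the same dimension vectors. Keeping only the subspaces at the central vertex defines a map $\Phi\to F(y)$. To lift a point of $F(y)$ is to choose, for each of the three arms, a family as in Lemma \ref{lem:grid}. By the proof of that lemma, the map is onto and $\chi_0(\Phi)=\chi_0(F(y))$. Thus $\chi_0(F(y))=1$ by Lemma \ref{lem:wolf}.

Since $x$, $y$ and $U$ are symplectic, (\ref{eq:perp}) shows that $\sigma$ preserves the system (\ref{eq:schubert}). By Lemma \ref{lem:involution}, $\sigma$ fixes a point of $F(y)$, and this point is a symplectic flag. \qed

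\subsection{Proof of Theorem \ref{th:dynkin}}

Clearly (a) implies (b). For representations of a Dynkin quiver, degeneration is equivalent to the inequalities (c), by Bongartz \cite{bongartz}. The representations with injective arrows form an open set, which is a principal bundle over $\fl_\dd$. So (b) and (c) are equivalent. It remains to show that (b) implies (a).

We first construct a one-parameter subgroup $\lambda$ of $\Sp$ that fixes $x$ and has only positive weights on the normal space $T_x\fl_\dd/\mathfrak{gl}\cdot x$. Split $x$ into indecomposables. The normal space then splits into blocks indexed by ordered pairs $(I,J)$ of summands, corresponding to linear maps from $I$ to $J$. The block of $(I,J)$ is $\Ext^1(I,J)$. Transposition identifies it with the block of $(J^*,I^*)$, where $*$ denotes the dual triple of flags.

The indecomposables of a Dynkin quiver admit no cycle of non-zero $\Ext^1$ groups. So there is an integer-valued function $h$ on their isomorphism classes such that
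$$
\Ext^1(I,J)\neq0\quad\Longrightarrow\quad h(J)>h(I).
$$
On the summands of $x$, the function $h(I)-h(I^*)$ has the same property. Hence we may assume $h(I^*)=-h(I)$.

By \cite[Theorem 1.3]{mwz2}, $x$ is an orthogonal direct sum of self-dual indecomposables and of objects $I\oplus I^*$ in which $I$ and $I^*$ are isotropic and indecomposable. Let $\lambda$ act on each indecomposable summand $I$ with weight $h(I)$. Then $\lambda$ preserves the form and has the required properties.

Let $U_i$ be the sum of the weight spaces of $\lambda$ in $V$ with weights at most $i$. This is a symplectic flag. Its stabilizer $P\subset\Sp$ has Lie algebra $\mathfrak{sp}^{\le0}$, where the superscript refers to weights of $\lambda$. By the choice of $\lambda$ we have $(T_x\fl_\dd)^{\le0}=\mathfrak{gl}^{\le0}\cdot x$. Taking $\sigma$-invariants gives
$$
(T_x\cfl_\dd)^{\le0}=\mathfrak{sp}^{\le0}\cdot x .
$$
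The left side is the tangent space to the product $\Sigma$ of the $P$-orbits of the three flags of $x$. Therefore $P\cdot x$ is dense in $\Sigma$.

Define $F(y)$ using this $x$ and $U$. The set of $y\in\fl_\dd$ with $F(y)\neq\emptyset$ is closed and $\gl$-stable, and it contains $x$. So if (b) holds, Theorem \ref{th:fixed} provides a symplectic flag in $F(y)$. After moving $y$ by an element of $\Sp$, we may assume that this flag is $U$. By Lemma \ref{lem:two}, $y\in\overline\Sigma=\overline{P\cdot x}$. \qed

\subsection{Two lemmas on line types}

From now on we index the flag $C$ by all integers, with repetitions, so that $C_t=0$ for $t\ll0$ and
$$C_t^\perp=C_{<-t},\qquad\mbox{where } C_{<s}:=C_{s-1}.$$
We put $C_{-\infty}=0$ and use similar notation for other chains. For any subspace $Y\subset B\oplus\ell$, computing the rank of the pairing between $Y$ and $C_t$ in two ways gives
\begin{equation}\label{eq:rank}
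\dim\big((\pi Y)^\perp\cap C_t\big)=\dim C_t-\dim Y+\dim(Y\cap P_{<-t}).
\end{equation}

Fix $x=(\ell,B,C)$ and a vector $v$ spanning $\ell$. Let $i\le j\le k$ be the least elements of $\ZZ\cup\{-\infty\}$ such that $v$ lies in
$$
E(B,C):=(B^\perp+C_i)\cap(B+C_j)\cap C_k .
$$
Equivalently,
\begin{equation}\label{eq:levels}
B\cap C_t\subset\ell^\perp\iff t<-i,\qquad
P_t\subset B\iff t<j,\qquad
\ell\subset P_t\iff t\ge k .
\end{equation}
Suppose $i+j<0$. For $u\in E(B,C)$, choose $b\in B$ with $u-b\in C_j$ and put $q(u)=\<u,b\>$. This is a well-defined quadratic form on $E(B,C)$, because $B\cap C_j$ is orthogonal to $B^\perp+C_i$. We call $x$ \emph{null} if $i+j<0$ and $q(v)=0$.

\begin{lemma}\label{lem:orbits}
Suppose that $(B',C')$ is $\Sp$-conjugate to $(B,C)$ and that $\ell'$ is a line in $E(B',C')$. If $x$ is null, suppose also that $q$ vanishes on $\ell'$. Then $(\ell',B',C')\in\overline{\Sp\cdot x}$.
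\end{lemma}

\begin{proof}
We may take $(B',C')=(B,C)$. Write $E=E(B,C)$, and choose a symplectic basis adapted to $B$ and $C$. Give a basis vector $e$ the degree $(\epsilon,t)$, where $e\in C_t\setminus C_{<t}$, and $\epsilon=-1,0,1$ according as $e$ lies in $B$, in $B^\perp\setminus B$, or outside $B^\perp$. Join $e$ and $e'$ by an edge if $\deg e+\deg e'\le(0,0)$ in both coordinates; loops are allowed. The Lie algebra $\mathfrak g$ of the stabilizer of $(B,C)$ is spanned by the products $ee'\in S^2V=\mathfrak{sp}$ over all edges.

Let $\Gamma$ be the induced graph on the basis vectors $e$ with $\<v,e\>\ne0$. Then $E$ is spanned by the basis vectors that have a neighbor in $\Gamma$. A vector $u$ is orthogonal to $\mathfrak gv$ exactly when
$$
\<u,e\>\<v,e'\>+\<u,e'\>\<v,e\>=0\qquad\mbox{for every edge } ee'.
$$
This forces $\<u,e\>=0$ for the basis vectors of $E$ outside $\Gamma$. It also forces the ratio $\<u,e\>/\<v,e\>$ to change sign along each edge of $\Gamma$. So the codimension of $\mathfrak gv$ in $E$ is the number of bipartite components of $\Gamma$ that contain an edge.

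The minimal degrees occurring in $\Gamma$ are among $(-1,-i)$, $(0,-j)$ and $(1,-k)$. Choose one vertex of each minimal degree, and call these $f_1,f_2,f_3$ respectively; some may be absent. Replacing an end of an edge by a vertex of smaller or equal degree gives another edge. Hence every component with an edge contains an edge or loop among the $f$'s. The only possible non-loops are $f_1f_2$ and $f_1f_3$. If $i+j\ge0$, then either $f_1$ has a loop, or $f_1$ is joined to $f_2$ and $f_2$ has a loop. It follows that $\mathfrak gv$ has codimension at most $1$ in $E$, and that $\mathfrak gv=E$ unless $i+j<0\le i+k$. When $\mathfrak gv=E$, the orbit of $v$ is dense in $E$ and we are done.

Assume $i+j<0\le i+k$. In coordinates, $q(u)=\sum\pm u_eu_{e^*}$, where $e^*$ is the basis vector paired with $e$. The sum runs over all $e$ of degree $(1,t)$ with $-k\le t\le i$. The form $q$ is invariant under the stabilizer of $(B,C)$.

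If $q(v)\ne0$, then $v\notin\mathfrak gv$, so the orbit of $\ell$ is dense in ${\bf P}(E)$. Suppose $q(v)=0$. The vector $v$ has non-zero coordinates in both degrees $(1,i)$ and $(-1,k)$, so the sum defining $q$ has at least two terms. Then the quadric $q=0$ is irreducible. The orbit of $v$ has codimension at most $1$ in $E$, so it is dense in this quadric.
\end{proof}

The second lemma produces isotropic chains. Primes refer to a second triple $y=(\ell',B',C')$ in the same variety $\cfl_\dd$. We write $\pi$ for its addition map as well.

\begin{lemma}\label{lem:extend}
Assume $\ell\not\subset B$. Let $Z\subset X\subset B\oplus\ell$ with $\dim(X/Z)\le1$. Let $T\subset V$ be isotropic, put $T_t=T\cap C_t$, and let $\theta\in\ZZ\cup\{-\infty\}$. Suppose that
$$
T=\pi Z+T_{<0},\qquad T_{<\theta}\perp\pi X,\qquad\mbox{and either }\ \theta\le0\ \mbox{ or }\ \dim T<n .
$$
Let $Z'\subset X'\subset B'\oplus\ell'$ have the same dimensions as $Z$ and $X$. Suppose that $\pi Z'$ is isotropic and that $\dim(X'\cap P'_t)\ge\dim(X\cap P_t)$ for all $t$. Let $Z'_t\subset Z'\cap P'_t$ be an increasing chain with $\dim Z'_t=\dim(Z\cap P_t)$, such that $\pi Z'_t\perp\pi X'$ for $t<\theta$.

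Then there is an increasing chain of isotropic subspaces $T'_t$ such that
$$
\dim T'_t=\dim T_t,\qquad \pi Z'_t\subset T'_t\subset C'_t,\qquad T'_{<\theta}\perp\pi X' .
$$
\end{lemma}

\begin{proof}
Choose a Lagrangian subspace $L$ between $C'_{-1}$ and $C'_0$, and form the Lagrangian subspace
$$\Lambda=\pi Z'+\big((\pi Z')^\perp\cap L\big).$$
Put $\Lambda_t=\Lambda\cap C'_t\cap(\pi X')^\perp$ for $t<\theta$, and $\Lambda_t=\Lambda\cap C'_t$ for $t\ge\theta$. This chain is increasing, and $\Lambda_t\supset\pi Z'_t$. We claim that $\dim\Lambda_t\ge\dim T_t$.

For $t<0$ we have $\Lambda_t=(\pi Y')^\perp\cap C'_t$, where $Y=X$ if $t<\theta$ and $Y=Z$ otherwise. Also $T_t\subset(\pi Y)^\perp\cap C_t$. So the claim follows from (\ref{eq:rank}).

Let $t\ge0$. Since $\Lambda=\Lambda^\perp$, formulas (\ref{eq:perp}) and (\ref{eq:rank}) give
$$
\dim(\Lambda\cap C'_t)=n-\dim Z+\dim(Z'\cap P'_t).
$$
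Since $T=\pi Z+T_t$, we have $\dim T_t=\dim T-\dim Z+\dim(Z\cap P_t)$. Hence
$$\dim(\Lambda\cap C'_t)\ge\dim T_t+(n-\dim T).$$
This proves the claim for $t\ge\theta$. If $0\le t<\theta$, then $n-\dim T\ge1$, while intersecting with $(\pi X')^\perp$ lowers the dimension by at most one. The claim follows.

Now choose the subspaces $T'_t\subset\Lambda_t$ in increasing order. The space $T'_t$ must contain $T'_{t-1}+\pi Z'_t$. Its dimension is at most $\dim T_{t-1}+\dim Z'_t-\dim Z'_{t-1}$, which is at most $\dim T_t$ because $\pi$ embeds $Z$ in $T$. So every choice is possible.
\end{proof}

\subsection{Proof of Theorem \ref{th:line}}

Again (a) implies (b). The rank numbers are defined on all of $\fl_\dd$ if we replace $\ell^\perp$ by the hyperplane of the flag that begins with $\ell$. They are $\gl$-invariant, and each is the dimension of the kernel of a map of vector bundles. So (b) implies (c).

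Assume (c), with $x$ and $y$ as above. If $\ell\subset B$, then the inequality for $\dim P_t$ with $t\ll0$ gives $\ell'\subset B'$. In this case (a) is Lemma \ref{lem:two}. So we assume $\ell\not\subset B$, and distinguish three cases. In each we fix an integer $m\ge k$:
$$
\begin{array}{lll}
\mbox{Case 1:}& i=-\infty, & m\gg0;\\
\mbox{Case 2:}& i+j\ge0, & m=k;\\
\mbox{Case 3:}& i>-\infty,\ \ i+j<0,\quad & m=\max(k,-i).
\end{array}
$$
If $x$ is not null in Case 3, then $v$ is not orthogonal to $B\cap C_k$, so $m=k\ge-i$. Put
$$W=B\cap C_m,\qquad X=P_m=W\oplus\ell .$$

\medskip\noindent
{\bf A chain attached to $y$.} We choose an increasing chain $X'_t\subset P'_t$, for $t\le m$, with $\dim X'_t=\dim P_t$ and with the following properties:
\begin{itemize}
\item[(1)] $\ell'\subset X'_k$.
\item[(2)] $X'_t\subset B'$ for $t<j$, and $X'_t\subset B'_{\ell'}$ for $t<\min(j,-i)$.
\item[(3)] In Case 3 with $x$ null, $X'_t\subset B'_{\ell'}\oplus\ell'$ for $t<-i$.
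\item[(4)] In Case 3 with $x$ not null, there is an increasing chain $G_t\subset X'_t\cap B'_{\ell'}$, for $t<-i$, with $\dim G_t=\dim(B\cap C_t)$.
\end{itemize}
The spaces $P_t$ satisfy the inclusions corresponding to (2) and (3). So by (c) there is room to choose the $X'_t$ in increasing order subject to these inclusions. We can achieve (1) at step $k$, because $\ell'\subset P'_k$ and $\dim P_k>\dim P_{<k}$. In the situation of (4), we choose the part with $t<-i$ by applying Lemma \ref{lem:grid} to the chains $B'_{\ell'}\subset B'\oplus\ell'$ and $(P'_t)$, and then continue as before.

Put $X'=X'_m$, and $X'_t=X'$ for $t>m$. By (1) we have $X'=W'\oplus\ell'$, where $W'\subset B'$ and $\dim W'=\dim W$.

\medskip\noindent
{\bf The plan.} In each case we enlarge $x$ to a configuration $\tilde x$ of subspaces. We then let the configuration vary in an irreducible variety $\TT$, with all dimensions fixed, and we prove two things:
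\begin{itemize}
\item[(I)] The points of $\TT$ near $\tilde x$ give triples $(\ell,B,C)$ as in Lemma \ref{lem:orbits}.
\item[(II)] Some point of $\TT$ gives the triple $y$.
\end{itemize}
By (I) and irreducibility, the image of $\TT$ in $\cfl_\dd$ lies in $\overline{\Sp\cdot x}$. Then (II) yields (a).

Each configuration includes two chains of isotropic subspaces, $(T_t)$ and $D$, which coincide in Cases 1 and 2. At $\tilde x$ we have $T_t=T\cap C_t$, where $T$ is the largest member of $(T_t)$. The conditions on $C$ and $B$ in $\TT$ are always the following:
\begin{itemize}
\item[(C)] $T_t\subset C_t$ for all $t$.
\item[(B)] For each member $Y$ of $D$, both $\dim(B\cap Y)$ and $\dim(B^\perp\cap Y)$ are at least their values at $\tilde x$.
\end{itemize}
By Lemma \ref{lem:two}, each of these defines a homogeneous bundle with irreducible fiber over a variety of isotropic chains. All other subspaces will be chosen in successive Grassmann bundles. Hence $\TT$ will be irreducible.

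The chain $D$ will consist of subspaces $D_t\subset T_t$, followed in Case 3 by one further member. At $\tilde x$ it will have these two properties:
\begin{itemize}
\item[(D1)] For each $t$, either $B\cap C_t\subset D_t$ or $B^\perp\cap C_{<-t}\subset D_{<-t}$.
\item[(D2)] $D_t=C_t$ for $t<-m$, and the largest member of $D$ contains $W$.
\end{itemize}

Property (D1), together with (B), (C) and (\ref{eq:perp}), shows that on $\TT$ every $\dim(B\cap C_t)$ is at least its value at $\tilde x$. Near $\tilde x$ equality holds, so the pair $(B,C)$ stays in one $\Sp$-orbit. By (B), any inclusion $B\cap C_t\subset D_t$ or $B^\perp\cap C_t\subset D_t$ that holds at $\tilde x$ then persists nearby. So in (I) only the conditions on $\ell$ remain to be checked.

Property (D2) shortens (II). Suppose that $D'$ is an isotropic chain with the right dimensions, that $D'_t\subset C'_t$, and that the largest member of $D'$ contains $W'$. Then the inequalities for $B'^\perp$ in (B) hold automatically. Indeed, for $t<-m$ we have $D'_t=C'_t$, and we use (c) and (\ref{eq:perp}). Every other member $Y$ of $D$ lies between $C_{<-m}$ and $W^\perp=B^\perp+C_{<-m}$, so $B^\perp\cap Y$ has codimension $\dim(B/W)$ in $Y$. Since $Y'\subset W'^\perp$, the codimension of $B'^\perp\cap Y'$ in $Y'$ is at most this number.

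\medskip\noindent
{\bf Case 1.} Here $\ell\subset B^\perp$ and $W=B$. Put $T=B+\ell$ and $D=(T_t)$; properties (D1) and (D2) are clear. Define $\TT$ by (B), (C) and the condition $\ell\subset T_k$.

On $\TT$ we have $B\subset T\subset B^\perp$, and near $\tilde x$ we have $T=B+T_j$. So $\ell\subset E(B,C)$ there. Also $q=0$, since $E(B,C)\subset B^\perp$. This proves (I).

The inequality for $B_\ell$ with $t\gg0$ gives $\ell'\subset B'^\perp$, so $\pi X'$ is isotropic. Apply Lemma \ref{lem:extend} with $Z=X$, $Z'_t=X'_t$ and $\theta=-\infty$. Then $\ell'\subset T'_k$ by (1). By (2),
$$\dim(B'\cap T'_t)\ge\dim(B'\cap X'_t)\ge\dim(B\cap C_t).$$
This proves (II).

\medskip\noindent
{\bf Case 2.} Here $j\ge0$ and $-i\le j\le k$. Put
$$T=W+(W^\perp\cap C_{<-j}),\qquad D=(T_t).$$
The space $T$ is isotropic and lies in $C_k$, so $B\cap T=W$. It contains $C_{<-k}$, and (D1) and (D2) follow. We have
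$$T_{<-i}=(B\cap C_{<-i})+(W^\perp\cap C_{<-j}).$$
This space is orthogonal to $v$, by (\ref{eq:levels}) and because $v\in W+C_j$. Define $\TT$ by (B), (C) and the condition $\ell\perp T_{<-i}$.

At $\tilde x$, and therefore nearby, $T_{<-i}$ contains $B\cap C_{<-i}$, $B^\perp\cap C_{<-j}$ and $C_{<-k}$. The sum of these three spaces is $E(B,C)^\perp$. This proves (I).

For (II) we apply Lemma \ref{lem:extend} with $Z=W$, $Z'=W'$ and $\theta=-i$. We must check that $\dim T<n$ if $i<0$. If $T$ were Lagrangian, we would have
$$v\in(T_{<-i})^\perp=T+C_i=W+C_i,$$
so $j\le i<0$, a contradiction. By (2) there is a chain $Z'_t\subset X'_t\cap B'$ with $\dim Z'_t=\dim(W\cap C_t)$. For $t<-i$ it lies in $B'_{\ell'}$, so it is orthogonal to $\pi X'$. The lemma gives a chain $(T'_t)$ with $\ell'\perp T'_{<-i}$ and $B'\cap T'_t\supset Z'_t$. This proves (II).

\medskip\noindent
{\bf Case 3.} Here $i<0$ and $j<-i\le m$. By (\ref{eq:levels}),
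$$K=W\cap\ell^\perp\qquad\mbox{and}\qquad Z=K+P_{<-i}$$
are hyperplanes in $W$ and in $X$ respectively, and $K\perp\pi X$. If $x$ is null, then $Z=K\oplus\ell$. Put $R=(\pi X)^\perp\cap C_{<i}$, and
$$
S=K+R,\qquad T=\pi Z+R,\qquad A=W+R,\qquad \hat T=\pi X+R .
$$
The space $S$ is isotropic and $\hat T\subset S^\perp$. We have $A\neq S$, because $v$ is orthogonal to $S$ but not to $W$. We have $\hat T\ne A$, because $v\notin B+C_{<i}$. So $\hat T/S$ is a plane, spanned by the two lines $T/S$ and $A/S$. In particular $T$ and $A$ are isotropic.

Put $S_t=S\cap C_t$. Using $R\subset C_{<j}$ and $P_{<j}\subset K$, we find
\begin{equation}\label{eq:case3}
\begin{gathered}
B\cap S=K,\qquad B\cap A=W,\\
S=K+T_{<j},\qquad T=K+T_j,\qquad \hat T=W+T_j .
\end{gathered}
\end{equation}
Thus $S_t=T_t$ for $t<j$, and $S_t$ is a hyperplane in $T_t$ for $t\ge j$.

Let $D$ be the chain $(S_t)$ followed by $A$. Property (D1) holds because $B\cap C_{<-i}\subset K$ and $B^\perp\cap C_{<i}\subset R$; the second inclusion uses $v\in B+C_j$ and $i+j<0$. Property (D2) holds because $C_{<-m}\subset R$.

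To define $\TT$, start with an isotropic chain $(T_t)$. Then choose, in this order:
\begin{itemize}
\item an increasing chain $S_t\subset T_t$, with largest member $S$;
\item a space $\hat T$ between $T$ and $S^\perp$;
\item a space $A$ between $S$ and $\hat T$, which is automatically isotropic;
\item a line $\ell\subset T_k$ if $x$ is null, or a line $\ell\subset\hat T$ if it is not;
\item $C$ and $B$ satisfying (C) and (B).
\end{itemize}

We prove (I). Near $\tilde x$ the spaces $B\cap S$ and $B\cap A$ have constant dimension. So the equalities $T=(B\cap S)+T_j$ and $\hat T=(B\cap A)+T_j$ from (\ref{eq:case3}) persist. The second gives $\ell\subset B+C_j$. Since $\ell\perp S\supset B\cap C_{<-i}$, we also have $\ell\subset B^\perp+C_i$. If $x$ is not null, then $m=k$, so $S\supset C_{<-k}$ and $\ell\subset C_k$. If $x$ is null, then $\ell\subset T_k\subset C_k$. In that case $q$ vanishes on $\ell$, because $\ell\subset(B\cap S)+C_j$ and $\ell\perp S$.

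We prove (II). First we choose hyperplanes $K'\subset W'$ and $Z'\subset X'$ with $K'\perp\ell'$ and $K'+X'_{<-i}\subset Z'$.

If $x$ is null, take for $Z'$ a hyperplane of $X'$ that lies between $X'_{<-i}+\ell'$ and $B'_{\ell'}\oplus\ell'$, and put $K'=Z'\cap B'$. This is possible by (3), since (1) gives
$$\dim(X'_{<-i}+\ell')\le\dim(P_{<-i}+\ell)\le\dim Z .$$
If $x$ is not null, take for $K'$ a hyperplane of $W'$ that lies between $G_{<-i}$ and $\ell'^\perp$. Since $G_{<-i}$ is a hyperplane in $X'_{<-i}$, some hyperplane $Z'$ of $X'$ contains $K'+X'_{<-i}$.

In both situations $K'\perp\pi X'$, and hence $\pi Z'$ is isotropic. The codimensions of $K\cap P_t$ and $Z\cap P_t$ in $X\cap P_t$ are
$$
(0,0)\ \mbox{ for } t<j,\qquad (1,0)\ \mbox{ for } j\le t<-i,\qquad (2,1)\ \mbox{ for } t\ge-i .
$$
By construction, the codimensions of $K'\cap X'_t$ and $Z'\cap X'_t$ in $X'_t$ are no larger. Lemma \ref{lem:grid} therefore gives chains $K'_t\subset Z'_t\subset X'_t$, lying in $K'$ and $Z'$, with the dimensions of $K\cap P_t$ and $Z\cap P_t$. For $t<j$ we have $Z'_t=K'_t\perp\pi X'$. If $x$ is null then $\ell'\subset Z'_k$, because $Z'_k=X'_k$ when $k<-i$, and $Z'_k=Z'$ otherwise.

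Next we apply Lemma \ref{lem:extend} with $\theta=j$. We must check that $\dim T<n$ if $j>0$. Since $K\cap C_{<-i}=W\cap C_{<-i}$, formula (\ref{eq:rank}) provides a vector $u\in K^\perp\cap C_i$ outside $W^\perp$. As $C_i$ is isotropic, $u\in S^\perp$. If $T$ were Lagrangian, then $S^\perp=\hat T$. Since $i<j$, we would get
$$u\in\hat T\cap C_i=R+\pi P_i\subset S\subset W^\perp,$$
a contradiction. So the lemma gives a chain $(T'_t)$. Call its largest member $T'$.

The space $K'+T'_{<j}$ has dimension at most $\dim(K+T_{<j})=\dim S$, since both summands contain $K'_{<j}$. It lies in $T'\cap(\pi X')^\perp$, which has codimension at most one in $T'$. Choose a hyperplane $S'$ of $T'$ between these two spaces. Then choose, in increasing order, a chain $(S'_t)$ with
$$K'_t\subset S'_t\subset S'\cap T'_t,\qquad \dim S'_t=\dim S_t .$$
This is possible by the dimension count that ends the proof of Lemma \ref{lem:extend}, because $K\subset S$. Finally choose $\hat T'$ and $A'$, of dimensions $\dim S+2$ and $\dim S+1$, with
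$$
T'+\pi X'\subset\hat T'\subset S'^\perp,\qquad S'+W'\subset A'\subset\hat T' .
$$
Now $\ell'\subset\hat T'$, and $\ell'\subset T'_k$ if $x$ is null. We also have $B'\cap S'_t\supset K'_t$ and $B'\cap A'\supset W'$. By (\ref{eq:case3}) these give the remaining inequalities in (B). This proves (II).

Theorem \ref{th:line} is proved, and with it Theorem \ref{th:main}. \qed

\end{document}
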